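# Twistor spaces of algebraic dimension two and three without a fundamental pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge5$ we construct a Moishezon twistor space over $n\mathbb{CP}^2$ with exactly one fundamental divisor. These spaces lie outside Honda's classification, and their existence answers the question left open there. We also construct a twistor space of algebraic dimension two over $5\mathbb{CP}^2$, the first over any $n\mathbb{CP}^2$ with $n>4$. Both constructions realize the connected sum with $\mathbb{CP}^2$ through a smoothing of the twistor space blown up at two conjugate points. The same method determines which surfaces occur as real irreducible fundamental divisors.

## 1. Introduction

Let $Z$ be the twistor space of a self-dual metric on $n\mathbb{CP}^2$. Write $\sigma$ for its real structure, $F=K_Z^{-1/2}$ for its fundamental line bundle, and $a(Z)$ for its algebraic dimension.

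### Previously known results

**Moishezon spaces.** For $n\le4$ every Moishezon twistor space has $h^0(F)\ge2$. Honda's classification for $n=4$ [H11] starts from this fact. For $n\ge5$, the spaces with $h^0(F)\ge3$ are those of LeBrun [LB] and Campana–Kreußler [CK98], by Kreußler [Kr]. Honda [H23] proved that the Moishezon spaces with $h^0(F)=2$ are generalized LeBrun spaces or are of double solid type.

These results would give a complete classification if no Moishezon twistor space had $h^0(F)<2$. Whether one exists is the question left open in [H23, §1.1, Table 1].

**Algebraic dimension two.** The values $a(Z)=0,1,3$ occur for every $n\ge5$, and $a(Z)=2$ occurs for $n=4$ [CK99]. Examples with $n>4$, $a(Z)=2$ and $h^0(F)=2$ were claimed in [F04]. Honda and Kreußler [HK] then proved that $n>4$ and $a(Z)=2$ force $h^0(F)\le1$. The existence problem for $n>4$ has remained open; see [HK], [H23] and [KS].

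### New results

**Theorem A.** *For every $n\ge5$ there is a Moishezon twistor space over $n\mathbb{CP}^2$ with $h^0(F)=1$.*

**Theorem B.** *There is a twistor space over $5\mathbb{CP}^2$ of algebraic dimension two. It has $h^0(F)=0$ and $h^0(2F)=3$, and its anticanonical map to $\mathbb P^2$ is dominant.*

The range of $n$ in Theorem A is optimal. By Theorem B, all four algebraic dimensions occur over $5\mathbb{CP}^2$.

Give $\mathbb P^1\times\mathbb P^1$ the real structure $(x,w)\mapsto(-1/\bar x,1/\bar w)$. Call a real surface *$n$-admissible* if it is obtained from this one by $n$ successive blow-ups of conjugate pairs of points with $|w|\neq1$. Infinitely near points are allowed. By Pedersen–Poon [PP], every real irreducible member of $|F|$ is $n$-admissible. We prove the converse.

**Theorem C.** *Every $n$-admissible surface is isomorphic, as a real surface, to a member of $|F|$ in a twistor space over $n\mathbb{CP}^2$.*

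We do not decide whether a Moishezon twistor space can have $h^0(F)=0$, or whether $a(Z)=2$ occurs for $n\ge6$.

Our main tool, Proposition 2.1, is a birational modification of the Donaldson–Friedman construction [DF]. Versions of that construction with divisors appear in [KP] and [H99]. A similar flop followed by a contraction is used for a different family in [KS].

The examples were suggested by quotients, in the spirit of LeBrun–Singer [LS]: Joyce spaces modulo an involution for Theorem A, and the flag threefold modulo $(\mathbb Z/3)^2$ for Theorem B. The proofs do not use these quotients.

### Standard facts

We write line bundles additively, write $\Theta$ for tangent sheaves, and use "real" to mean $\sigma$-invariant. The *degree* of a divisor is its intersection number with a twistor line; $F$ has degree $2$. We use the following facts about twistor spaces over $n\mathbb{CP}^2$ (see [Hi], [P], [H23, §1.1]).

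* $Z$ is simply connected, $H^i(\mathcal O_Z)=0$ for $i>0$, and $\operatorname{Pic}Z=H^2(Z,\mathbb Z)$ is torsion free.
* Every divisor $D$ satisfies $D+\sigma D\sim(\deg D)F$. Hence nonzero effective divisors have positive degree, and real effective divisors of degree $2$ belong to $|F|$.
* $Z$ is Moishezon if and only if $F$ is big.
* $\chi(2F)=35-8n$.

If $S\in|F|$ is a smooth rational surface, then $F|_S=-K_S$, and so $h^0(F)=1+h^0(-K_S)$. Also $H^2(\Theta_S)=H^2(-K_S)=0$. Therefore
$$H^2(F)=0,\qquad\text{and}\qquad H^2(\Theta_Z(-F))=0\ \Longrightarrow\ H^2(\Theta_Z)=0. \tag{1}$$

## 2. Connected sum as a smoothing of a blow-up

Let $Z$ be a twistor space over $n\mathbb{CP}^2$ with $H^2(\Theta_Z)=0$. Fix $z\in Z$, and let $L$ be the twistor line through $z$ and $\bar z=\sigma z$. Let $\mu:Y\to Z$ be the blow-up of these two points, with exceptional planes $E$ and $\bar E$. Put
$$F_Y=\mu^*F-E-\bar E,\qquad\text{so that}\qquad 2F_Y=-K_Y.$$
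The strict transform $\ell$ of $L$ has normal bundle $\mathcal O(-1)^{\oplus2}$, and $F_Y\cdot\ell=0$.

**Proposition 2.1.** *Let $W\subset Y\setminus\ell$ be a real compact complex submanifold, possibly disconnected. Assume that*
$$H^1(Y,\Theta_Y)\longrightarrow H^1(W,\Theta_Y|_W)\quad\text{is surjective.} \tag{2}$$
*Then there are a twistor space $Z'$ over $(n+1)\mathbb{CP}^2$, with fundamental bundle $F'$, and a $\sigma$-equivariant holomorphic embedding $W\subset Z'$ with the following properties.*

*(a) We have $c_1(F'|_W)=c_1(F_Y|_W)$. A given twistor line of $Z$ contained in $W$ is a twistor line of $Z'$.*

*(b) For all $k$,*
$$
\begin{aligned}
h^0(Z',kF')&\le h^0(Y,kF_Y),\\
h^2(Z',kF'\otimes I_W)&\le h^2(Y,kF_Y\otimes I_W),\\
h^2(Z',\Theta_{Z'}(-F'))&\le h^2(Y,\Theta_Y(-F_Y)).
\end{aligned}
$$

*Proof.* **Step 1: the Donaldson–Friedman family.** Let $\mathbb F\subset\mathbb P^2\times\mathbb P^2$ be the flag threefold, the twistor space of $\mathbb{CP}^2$. A twistor line $L'\subset\mathbb F$ is the transverse intersection of two conjugate surfaces $H\in|\mathcal O(1,0)|$ and $\bar H\in|\mathcal O(0,1)|$. Each is the first Hirzebruch surface, with $L'$ as a section.

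Put $Z_1=\mathrm{Bl}_LZ$ and $Z_2=\mathrm{Bl}_{L'}\mathbb F$. The strict transforms of $H$ and $\bar H$, which we denote by the same letters, are disjoint. Their normal bundles in $Z_2$ have degree $-1$ on their rulings. They meet the exceptional quadric in two conjugate lines, both sections over $L'$.

Glue $Z_1$ and $Z_2$ along their exceptional quadrics by a real isomorphism exchanging the rulings, and call the common quadric $Q$. Choose the isomorphism so that $H\cap Q$ and $\bar H\cap Q$ become the fibres $Q_z$ and $Q_{\bar z}$ of $Q\to L$.

We use the following results of [DF, §§4–6]. They apply because $H^2(\Theta_Z)=H^2(\Theta_{\mathbb F})=0$.

* The versal deformation $\mathcal Z\to U$ of $Z_1\cup_QZ_2$ has smooth base, smooth total space and a real structure.
* The singular fibres lie over a smooth hypersurface $U_0=\{t=0\}$, where $t$ is a coordinate compatible with the real structure. The divisor of $t$ in $\mathcal Z$ is a normal crossing divisor $\mathcal Z_1+\mathcal Z_2$, whose strata are smooth over $U_0$.
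* For a suitable sign of $t$, the fibres over real points near $0$ with $t>0$ are twistor spaces over $(n+1)\mathbb{CP}^2$. Small real deformations of a twistor line of $Z$ other than $L$ are twistor lines in these fibres.

We shrink $U$ whenever necessary.

**Step 2: a flop.** The normal bundles of $H$ and $\bar H$ in $Z_2$ have no cohomology. By Kodaira's stability theorem [Ko], $H\sqcup\bar H$ extends uniquely to a family of ruled surfaces $\mathcal H\subset\mathcal Z_2$ over $U_0$.

Each ruling meets $\mathcal Z_1$ transversally in one point, so $\mathcal O(\mathcal Z_2)=\mathcal O(-\mathcal Z_1)$ has degree $-1$ on it. Hence $N_{\mathcal H/\mathcal Z}$ restricts to $\mathcal O(-1)^{\oplus2}$ on every ruling. Blow up $\mathcal H$ and contract the exceptional divisor in the other direction, using [FN]. This gives a manifold $\mathcal Z^+\to U$ with a real structure, unchanged over $t\ne0$.

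As in the usual Atiyah flop, $\mathcal Z_2^+$ is obtained from $\mathcal Z_2$ by contracting the rulings, and $\mathcal Z_1^+$ is the blow-up of $\mathcal Z_1$ along $\mathcal H\cap\mathcal Z_1$. The two meet along the strict transform of the double locus. The central fibre of $\mathcal Z_1^+$ is
$$\widehat Y=\mathrm{Bl}_{Q_z\sqcup Q_{\bar z}}Z_1=\mathrm{Bl}_\ell Y .$$
The second equality holds because both sides are the blow-up of the ideal $I_L\mathfrak m_z\mathfrak m_{\bar z}$ on $Z$. The strict transform of $Q$ is the exceptional divisor over $\ell$. Consequently
$$\mathcal Y^\circ:=\mathcal Z^+\setminus\mathcal Z_2^+\longrightarrow U$$
is a submersion with central fibre $Y\setminus\ell$.

**Step 3: extending $W$.** We have $H^1(\Theta_Y)=H^1(\Theta_Z\otimes\mathfrak m_z\mathfrak m_{\bar z})$, and $Z$ is unobstructed. So every class in $H^1(\Theta_Y)$ is tangent to a family $Y_s=\mathrm{Bl}_{z_s,z_s'}Z_s$.

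The curve $\ell$ deforms uniquely to $\ell_s\subset Y_s$. Its image $L_s\subset Z_s$ passes through $z_s$ and $z_s'$. Glue $\mathrm{Bl}_{L_s}Z_s$ to $Z_2$, holomorphically in $s$, matching the fibres over these two points with $H\cap Q$ and $\bar H\cap Q$. By versality this family is induced by an arc in $U_0$. Over that arc, $\mathcal Y^\circ$ is the family $Y_s\setminus\ell_s$. Thus (2) implies that the restricted Kodaira–Spencer map
$$T_0U_0\longrightarrow H^1(W,\Theta_Y|_W) \tag{3}$$
is surjective.

Consider the graph of the inclusion of $W$ in the central fibre of $\mathcal Y^\circ\times W\to U$. Its normal bundle in that fibre is $N=\Theta_Y|_W$. The germ $\mathcal M$ of the relative Douady space at this graph is the zero set of a holomorphic map germ
$$U\times H^0(N)\longrightarrow H^1(N),$$
whose derivative along $U$ is, up to sign, the restricted Kodaira–Spencer map ([Ko], [N]). Since (3) is surjective, $\mathcal M$ is smooth and $dt\ne0$ on $\mathcal M$.

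The real structure acts on $\mathcal M$ and fixes the base point. We can therefore choose a $\sigma$-invariant disc $\Delta\subset\mathcal M$ through that point on which $t$ is a coordinate. It embeds in $U$ transversally to $U_0$. Restrict all families to $\Delta$, keeping their names. The total spaces remain smooth, and we obtain an equivariant embedding
$$W\times\Delta\subset\mathcal Y^\circ$$
over $\Delta$.

**Step 4: the fundamental bundle.** The bundles $F-Q$ on $Z_1$ and $Z_2$ both restrict to $\mathcal O(1,1)$ on $Q$. They glue to a square root of the anticanonical bundle of $Z_1\cup Z_2$.

By Mayer–Vietoris, $H^i(\mathcal O_{Z_1\cup Z_2})=0$ for $i>0$. For small $\Delta$, the exponential sequence then gives $\operatorname{Pic}\mathcal Z=\operatorname{Pic}(Z_1\cup Z_2)$. So $-K_{\mathcal Z}$ has a square root. The flop is an isomorphism in codimension one, so $-K_{\mathcal Z^+}$ has a square root $\mathcal F$.

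Square roots are unique on simply connected manifolds. Hence $\mathcal F$ restricts to $F_Y$ on $Y\setminus\ell$, and to the fundamental bundle on each twistor fibre. Together with Step 1, this proves (a) for all small $t>0$.

**Step 5: a contraction.** The central fibre of $\mathcal Z^+$ is $\widehat Y+V$, where $V$ is the blow-down of $Z_2$. The bundle $\mathcal O_V(-V)=\mathcal O_V(\widehat Y)$ pulls back to
$$Q+H+\bar H\sim F-Q$$
on $Z_2$. This bundle is globally generated, because $I_{L'}\otimes F$ is.

It is ample on $Q$, and on $H$ and $\bar H$ it is the class of a ruling. Any other curve meets $Q\cup H\cup\bar H$, which is the preimage of an ample divisor of $\mathbb F$. So the only curves of degree zero are the contracted rulings, and $\mathcal O_V(-V)$ is ample.

By Grauert's criterion [G], $V$ contracts to a point $y_0$ of a normal space $\mathcal Y$, proper over $\Delta$. We have $\mathcal Y\setminus\{y_0\}=\mathcal Y^\circ$. There is a map $\pi:Y\to\mathcal Y$ onto the central fibre which contracts exactly $\ell$.

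**Step 6: semicontinuity.** Consider one of the sheaves
$$\mathcal F^{k},\qquad \mathcal F^k\otimes I_{W\times\Delta},\qquad \Theta_{\mathcal Y^\circ/\Delta}\otimes\mathcal F^{-1}$$
on $\mathcal Y^\circ$, and let $G$ be the corresponding sheaf on $Y$ in (b). The chosen sheaf extends coherently to $\mathcal Z^+$, and hence to $\mathcal Y$. Let $\mathcal G$ be the extension that is reflexive near $y_0$.

Then $\mathcal G$ is flat over $\Delta$ and has depth at least two at $y_0$. So its restriction $\mathcal G_0$ to the central fibre has no sections supported at $y_0$. Hartogs' theorem along $\ell$ gives an injection $\mathcal G_0\to\pi_*G$ with cokernel supported at $y_0$.

Moreover $G|_\ell$ is a sum of line bundles of degree $\ge-1$, and $N_\ell^*=\mathcal O(1)^{\oplus2}$. The theorem on formal functions gives $R^i\pi_*G=0$ for $i>0$. Therefore
$$h^0(\mathcal G_0)\le h^0(Y,G),\qquad h^2(\mathcal G_0)=h^2(Y,G).$$
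By semicontinuity, all the inequalities in (b) hold for $t$ outside a countable subset of $\Delta$. Take $Z'$ to be the fibre over a small $t>0$ outside this subset. ∎

## 3. Proof of Theorem C

We prove by induction on $n$ that the embedding $S\subset Z$ can be chosen with two further properties: $H^2(\Theta_Z(-F))=0$, and the fibre $f=\{w=1\}$ is a twistor line.

For $n=0$, use the Segre embedding in $\mathbb P^3$. The real structure extends to the twistor real structure of $\mathbb P^3$, the fibre $f$ is a real line, and $H^2(\Theta_{\mathbb P^3}(-2))=0$.

Suppose $S\subset Z$ has these properties, and let $z\in S$ satisfy $|w(z)|\ne1$. The twistor line $L$ through $z$ is not contained in $S$. Otherwise, being disjoint from $f$, it would lie in a fibre of $w$, whereas $w(z)\ne w(\bar z)$. Since $S\cdot L=2$, the line $L$ meets $S$ transversally and exactly at $z$ and $\bar z$.

The strict transform $W=\mathrm{Bl}_{z,\bar z}S$ is therefore a member of $|F_Y|$ disjoint from $\ell$.

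Since $R\mu_*\Theta_Y=\Theta_Z\otimes\mathfrak m_z\mathfrak m_{\bar z}$, we have $H^2(\Theta_Y(-\mu^*F))=0$. The bundle $\Theta_Y(E)|_E$ is an extension of $\mathcal O_{\mathbb P^2}(-2)$ by $\Theta_{\mathbb P^2}(-1)$, so its $H^2$ vanishes. The same holds for $\bar E$. Hence
$$H^2(\Theta_Y(-W))=H^2(\Theta_Y(-F_Y))=0.$$
This implies (2), and (1) gives $H^2(\Theta_Z)=0$.

Proposition 2.1 now gives $W\subset Z'$ such that $H^2(\Theta_{Z'}(-F'))=0$ and $f$ is a twistor line. Since $f^2=0$ in $W$ and $\deg N_{f/Z'}=2$, the real divisor $W$ has degree $2$. So $W\in|F'|$. ∎

## 4. Proof of Theorem A

### 4.1 A criterion for being Moishezon

**Proposition 4.1.** *Let $S\in|F|$ be a smooth rational surface in a twistor space $Z$ over $n\mathbb{CP}^2$. Let $B+R$ be a reduced simple normal crossing divisor on $S$ such that:*

1. *$R$ is a disjoint union of four $(-2)$-curves;*
2. *$2B+R\in|-2K_S|$;*
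3. *some divisor supported on $B+R$ has positive self-intersection.*

*Then $Z$ is Moishezon.*

*Proof.* Let $s\in H^0(F)$ define $S$, and let $I_B$ be the ideal of $B$ in $Z$.

**Step 1: lifting $2B+R$ to $Z$.** Put $\Lambda=-K_S-B$, so that $2\Lambda\sim R$. The only member of $|R|$ is the reduced divisor $R$, so $h^0(\Lambda)=0$. Since $2(K_S-\Lambda)\sim-2B-2R$, we also have $h^2(\Lambda)=0$. Finally $\Lambda^2=-2$ and $\Lambda\cdot K_S=0$, so $\chi(\Lambda)=0$. Thus $H^1(\Lambda)=0$.

Locally $I_B=(s,b)$, where $b$ restricts to an equation of $B$ in $S$. This gives exact sequences
$$0\to\mathcal O_Z\xrightarrow{s}F\otimes I_B\to\mathcal O_S(\Lambda)\to0,$$
$$0\to F\otimes I_B\xrightarrow{s}2F\otimes I_B^2\to\mathcal O_S(R)\to0 .$$
The first shows that $H^1(F\otimes I_B)=0$. The second then gives a section $\tau\in H^0(2F\otimes I_B^2)$ whose restriction to $S$ has divisor $2B+R$.

**Step 2: $F$ is big on the members of the pencil $\langle s^2,\tau\rangle$ near $2S$.** Let $y$ be the tautological section on the total space of $F$, and let $\varepsilon$ range over a small disc $\Delta$. Define
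$$\mathcal T=\{s=\varepsilon y,\ \ y^2=\tau\}\subset\operatorname{Tot}(F)\times\Delta .$$
This space is proper over $\Delta$. Its fibre over $\varepsilon\ne0$ is the surface $\{s^2=\varepsilon^2\tau\}\subset Z$.

Near a point of $S$ write $\tau=\alpha s^2+\beta sb+\gamma b^2$, taking $b=1$ away from $B$. Then $\gamma|_S$ is an equation of $R$. Substituting $y=vb$ gives
$$s=\varepsilon vb,\qquad (1-\varepsilon^2\alpha)v^2-\varepsilon\beta v-\gamma=0. \tag{4}$$
For small $\varepsilon$, the space (4) is finite and bimeromorphic over $\mathcal T$. Its central fibre $\{s=0,\ v^2=\gamma\}$ is smooth. So (4) describes the normalization of $\mathcal T$.

After shrinking $\Delta$, this normalization is a smooth proper family of surfaces $T_\varepsilon$. Its central fibre $T_0$ is the double cover of $S$ branched along $R$.

The divisor $\{y=0\}=\{vb=0\}$ has relative normal crossings by (4). Hence the pairs $(T_\varepsilon,\{y=0\})$ are all diffeomorphic. By hypothesis 3, there is a divisor $G$ on $T_\varepsilon$, supported on $\{y=0\}$, with $G^2>0$. So $T_\varepsilon$ is projective, and one of $\pm G$ is big. Since $y$ is a section of the pull-back of $F$, this pull-back is big on $T_\varepsilon$.

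**Step 3: three independent meromorphic functions.** Resolve the nonconstant function $s^2/\tau$ to a morphism $g:\widehat Z\to\mathbb P^1$, with $\widehat Z$ smooth. By avoiding a countable set, choose a small $\varepsilon\ne0$ such that $g^{-1}(\varepsilon^2)$ is smooth and every $g_*(kF)$ commutes with base change at $\varepsilon^2$.

This fibre has a component bimeromorphic to $T_\varepsilon$. For large $k$, ratios of sections of $kF$ on that component give two algebraically independent functions. For large $m$ the sheaf $g_*(kF)\otimes\mathcal O(m)$ is globally generated, so these sections extend to sections of $kF+g^*\mathcal O(m)$ on $\widehat Z$. The two extended ratios and $g$ are algebraically independent. ∎

### 4.2 The surfaces

On $\mathbb P^1\times\mathbb P^1$ consider the real curve $\Gamma=\{w=x^2\}$, with $\Gamma^2=4$. It is tangent to the conjugate fibres $f_0=\{w=0\}$ and $f_\infty=\{w=\infty\}$, and
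$$2\Gamma+f_0+f_\infty\in|-2K|.$$
Each blow-up below is performed together with its conjugate. Strict transforms keep their names.

Blow up $\Gamma\cap f_0$, with exceptional curve $e_1$. Then blow up the common point of $\Gamma$, $f_0$ and $e_1$, with exceptional curve $e_2$. On the resulting surface $S_2$ put
$$B=e_2+\Gamma+\bar e_2,\qquad R=f_0+e_1+f_\infty+\bar e_1 .$$
Hypotheses 1 and 2 of Proposition 4.1 hold. Indeed, in the transformed bi-anticanonical divisor, $e_1$ has coefficient $2+1-2=1$ and $e_2$ has coefficient $2+1+1-2=2$. Hypothesis 3 holds because the total transform of $\Gamma$ is supported on $B+R$ and has square $4$.

All three hypotheses persist if we blow up a node of $B$ and add the exceptional curve to $B$.

Now blow up successively $e_2\cap\Gamma$, $e_2\cap e_3$ and $e_4\cap e_3$, calling the exceptional curves $e_3$, $e_4$ and $e_5$. On the resulting surface $S_5$, the divisor $B$ is the chain
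$$e_2,\ e_4,\ e_5,\ e_3,\ \Gamma,\ \bar e_3,\ \bar e_5,\ \bar e_4,\ \bar e_2$$
with self-intersections
$$-3,\,-2,\,-1,\,-3,\,-2,\,-3,\,-1,\,-2,\,-3.$$

We claim that $|-K_{S_5}|$ is empty. An anticanonical divisor contains every $(-3)$-curve, and hence every $(-2)$-curve meeting one. So it would contain $f_0$, $f_\infty$ and $\Gamma$. Its image in $\mathbb P^1\times\mathbb P^1$ would then have degree at least $3$ in $w$. This is impossible for a curve of bidegree $(2,2)$.

For $n>5$, obtain $S_n$ from $S_{n-1}$ by blowing up any conjugate pair of nodes of $B$. All centres lie over $w=0$ or $w=\infty$, so $S_n$ is $n$-admissible. Also $h^0(-K_{S_n})=0$.

By Theorem C, $S_n$ is a fundamental divisor in a twistor space over $n\mathbb{CP}^2$. This space is Moishezon by Proposition 4.1, and $h^0(F)=1+h^0(-K_{S_n})=1$. ∎

## 5. Proof of Theorem B

We apply Proposition 2.1 to a Joyce space over $4\mathbb{CP}^2$ and to eight disjoint rational curves of $F_Y$-degree $-1$.

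### 5.1 A model of the Joyce space

Let $S$ be the toric surface obtained by blowing up the six torus-fixed points of the del Pezzo surface of degree $6$. Its boundary is a cycle $C=\sum_{i\in\mathbb Z/12}C_i$, with $C_i^2=-3$ for even $i$ and $C_i^2=-1$ for odd $i$. It has $h^0(-K_S)=1$.

We use the following results of Joyce [J] and Fujiki [F00]; see also [H08, Proposition 2.1] and, for the parameters, [F00, Theorem 9.1]. Let $\lambda_i$, $i\in\mathbb Z/6$, be any six cyclically ordered points of the circle $|u|=1$. Then there is a twistor space $Z$ over $4\mathbb{CP}^2$ with these properties.

* The system $|F|$ is a pencil with base curve $C$. It has a parameter $u$ on which $\sigma$ acts by $u\mapsto1/\bar u$.
* The members $S_u$ with $u\notin\{\lambda_i\}$ are copies of $S$, with toric boundary $C$.
* The member over $\lambda_i$ is $D_i+D_{i+6}$. Here $D_i$ is irreducible of degree one, $\sigma D_i=D_{i+6}$, and $D_i|_S=C_i+\dots+C_{i+5}$.

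The restriction $H^2(Z,\mathbb Z)\to H^2(S,\mathbb Z)$ is injective [PP].

Put $\omega=e^{2\pi i/3}$ and fix $c=\cos\theta$ with $\pi/3<\theta<\pi/2$. The three quadratics
$$q_j(u)=\omega^{-j}u^2-2cu+\omega^j\qquad(j\in\mathbb Z/3)$$
are linearly independent and have the six distinct roots $\omega^je^{\pm i\theta}$. Take these roots as the $\lambda_i$. They can be numbered cyclically so that $\lambda_i$ is a root of $q_{i\bmod3}$.

On the unit circle the functions $q_j(u)/u$ are real. On the six arcs between the $\lambda_i$, their signs run through all six nonconstant sign patterns.

In $\mathbb P^2\times\mathbb P^2$, with coordinates $(a,b)$, let $\Sigma$ be the curve $\{a_0b_0=a_1b_1=a_2b_2=0\}$. Put
$$X^\circ=\big\{(a,b)\notin\Sigma:\ [a_0b_0:a_1b_1:a_2b_2]=[q_0(u):q_1(u):q_2(u)]\text{ for some }u\in\mathbb P^1\big\}.$$

**Lemma 5.1.** *There is an isomorphism $Z\setminus C\cong X^\circ$ preserving $u$. Under it, $2F=\mathcal O(1,1)$ and $\sigma(a,b)=(\bar b,\bar a)$.*

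*Proof.* The restriction of $(D_0+D_3)-(D_4+D_7)$ to $S$ has coefficients
$$(0,1,1,2,1,1,0,-1,-1,-2,-1,-1)$$
along $C_0,\dots,C_{11}$. It has intersection number zero with every $C_i$, so it is the divisor of a character. The same holds after shifting the indices by $4$. The two characters have orders $(0,1)$ and $(-1,-2)$ along $(C_0,C_1)$, so they form a basis of the character lattice.

It follows that the three divisors $D_{4j}+D_{4j+3}$ are linearly equivalent on $Z$. Let $a_j$ be sections defining them. Let $b_j=\overline{\sigma^*a_j}$, which defines $D_{4j+6}+D_{4j+9}$. Then $\varphi=(a,b)$ is a morphism on $Z\setminus C$ with the stated line bundle and real structure. It satisfies
$$[a_jb_j]_j=[\epsilon_jq_j(u)]_j$$
for some nonzero constants $\epsilon_j$. For $u\notin\{\lambda_i\}$, it maps $S_u\setminus C$ isomorphically onto the torus defined by this relation.

By reality we may take the $\epsilon_j$ real. After rescaling the $a_j$ we may take $\epsilon_j=\pm1$. If the signs were not all equal, the three numbers $\epsilon_jq_j(u)/u$ would all be positive for some $u$ on the unit circle. The point $a_j=b_j=\sqrt{\epsilon_jq_j(u)/u}$ would then give a fixed point of $\sigma$, which is impossible. So $\varphi$ is a bimeromorphic morphism to $X^\circ$.

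Next we show that $\varphi$ is proper. Let $r$ be the local norm of a basis of $H^0(F)$. Then $|a_jb_j|=O(r^2)$. It suffices to show that $\max_{j,k}|a_jb_k|\ge\mathrm{const}\cdot r$ near each point of $C$, for then $\varphi$ tends to $\Sigma$ as one approaches $C$. By shifting the indices by $2$, we need only treat two cases.

* At a point of $C_1\setminus(C_0\cup C_2)$, the section $a_1b_2$ is nonzero.
* At a point of $C_0$, the section $b_2$ is nonzero, and $a_0,a_1$ are local equations of $D_0,D_7$. They divide the equations of two distinct members of the pencil, which gives the bound.

Finally, $X^\circ$ is smooth. Near the fibre over a root $\lambda$ of $q_j$, it has the form $\{a_jb_j=u-\lambda\}\times\mathbb C^*$. The six special fibres have twelve components in total. Since $\varphi$ is surjective, the twelve divisors $D_i$ map onto these components, so $\varphi$ contracts no divisor. A proper bimeromorphic morphism of manifolds that contracts no divisor is an isomorphism. ∎

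**Lemma 5.2.** *We have $H^2(\Theta_Z)=H^2(\Theta_Z\otimes I_C)=H^2(2F\otimes I_C)=0$.*

*Proof.* By Lemma 5.1, $Z$ is Moishezon, so it has a Hodge decomposition. Hence $H^0(\Omega^1_Z)=0$, and $H^1(\Omega^1_Z)\to H^1(\Omega^1_S)$ is injective.

The sequence $0\to K_S\to\Omega^1_Z|_S\to\Omega^1_S\to0$ shows that $H^0(\Omega_Z^1|_S)=0$. It follows that $H^1(\Omega_Z^1(-F))=0$. By Serre duality,
$$H^2(\Theta_Z(-F))=0,\qquad H^3(\Theta_Z(-2F))=0 .$$
Now use (1) and the Koszul resolution $0\to\mathcal O(-2F)\to\mathcal O(-F)^{\oplus2}\to I_C\to0$. ∎

### 5.2 The point $z$ and the eight curves

Use the coordinates $A_k=\sum_j\omega^{jk}a_j$ and $B_k=\sum_j\omega^{-jk}b_j$. Then $\sigma(A,B)=(\bar B,\bar A)$. Put
$$
\begin{aligned}
P_0&=A_0B_0+A_1B_1+A_2B_2,\\
P_+&=A_1B_0+A_2B_1+A_0B_2,\\
P_-&=A_2B_0+A_0B_1+A_1B_2 .
\end{aligned}
$$
On $X^\circ$ we have $[P_0:P_+:P_-]=[-2cu:u^2:1]$. Thus $X^\circ=X\setminus\Sigma$, where
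$$X=\{P_0^2=4c^2P_+P_-\},\qquad\Sigma=\{P_0=P_+=P_-=0\}.$$

Choose
$$z=([0:1:0],[0:0:1]),\qquad\bar z=([0:0:1],[0:1:0]).$$
These points lie over $u=0$ and $u=\infty$. Define $Y$, $F_Y$, $L$ and $\ell$ as in Section 2.

Let $\Pi=\{A_0=B_0=0\}\cong\mathbb P^1\times\mathbb P^1$, and put $\rho=e^{2i\theta}$. On $\Pi$ the equation of $X$ factors as
$$(A_1B_1-\rho A_2B_2)(A_1B_1-\bar\rho A_2B_2)=0 .$$
So $X\cap\Pi$ is a pair of conjugate smooth rational curves $\Gamma$ and $\bar\Gamma$. They meet transversally in $\Pi$, exactly at $z$ and $\bar z$.

Parametrize $\Gamma$ by $A=(0,r,s)$ and $B=(0,\rho s,r)$. Then
$$(P_0,P_+,P_-)=((1+\rho)rs,\ \rho s^2,\ r^2).$$
Hence $\Gamma\subset X^\circ$, the function $u$ maps $\Gamma$ isomorphically onto $\mathbb P^1$, and $F\cdot\Gamma=1$. The same holds for $\bar\Gamma$.

Let $\Gamma',\bar\Gamma'\subset Y$ be the strict transforms, and put
$$W_0=C_0\cup C_2\cup\dots\cup C_{10},\qquad W=W_0\cup\Gamma'\cup\bar\Gamma' .$$
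Then $W$ is a real disjoint union of eight smooth rational curves, each of $F_Y$-degree $-1$.

**Lemma 5.3.** *The curve $W$ is disjoint from $\ell$ and satisfies (2). Moreover $H^2(Y,2F_Y\otimes I_W)=0$.*

*Proof.* **Disjointness.** If $L$ met $C$, it would do so in two conjugate points. As $F\cdot L=2$, the function $u$ would then be constant on $L$. But $u(z)\ne u(\bar z)$, so $L\cap C=\emptyset$.

The section $A_0$ has degree $2$ on $L$. It does not vanish identically on $L$. Otherwise $B_0$ would too, and $L$ would equal $\Gamma$ or $\bar\Gamma$, which have $F$-degree $1$. So $A_0|_L$ has exactly two simple zeros, at $z$ and $\bar z$. Thus $L$ meets $\Gamma\cup\bar\Gamma$ only at these points and is tangent to neither curve. Hence $\ell\cap W=\emptyset$.

**Condition (2).** The components of $W$ are rational, so $H^1(\Theta_Y|_W)=H^1(N_{W/Y})$. All the maps in
$$H^1(\Theta_Y)\to H^1(\Theta_Z)\to H^1(\Theta_Z|_C)\to H^1(\Theta_Z|_{W_0})$$
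are surjective, the middle one by Lemma 5.2. The deformations of $Y$ obtained by moving the two blown-up points map to zero under this composite. So it suffices to show that they give a surjection
$$\delta:T_zZ\oplus T_{\bar z}Z\longrightarrow H^1(N_{\Gamma'})\oplus H^1(N_{\bar\Gamma'}).$$

A two-dimensional torus acts on $X^\circ$ by $(a_j,b_j)\mapsto(t_ja_j,t_j^{-1}b_j)$. It acts simply transitively on the smooth fibres of $u$. Its Lie algebra $\mathfrak t$ has a basis $\xi_\pm$ with
$$\xi_\pm A_k=A_{k\pm1},\qquad\xi_\pm B_k=-B_{k\mp1}.$$
The map $\mathfrak t\otimes\mathcal O_\Gamma\to N_\Gamma$ is generically an isomorphism, and both bundles have degree zero. So it is an isomorphism.

Since $N_{\Gamma'}=N_\Gamma(-z-\bar z)$, we obtain
$$H^1(N_{\Gamma'})=(N_{\Gamma,z}\oplus N_{\Gamma,\bar z})/H^0(N_\Gamma)\cong\mathfrak t,$$
and likewise for $\bar\Gamma$. Let $\nu$ and $\nu'$ be the projections of tangent vectors to $N_\Gamma\cong\mathfrak t$ and $N_{\bar\Gamma}\cong\mathfrak t$. Up to sign,
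$$\delta(v,v')=\big(\nu(v)-\nu(v'),\ \nu'(v)-\nu'(v')\big).$$

Taking $v=\xi(z)$ and $v'=0$ shows that the image contains $(\xi,\xi)$ for every $\xi\in\mathfrak t$.

At $z$ we have $\xi_-A_0=\xi_-B_0=0$. Hence $\xi_-(z)$ lies in $T_z\Pi=T_z\Gamma\oplus T_z\bar\Gamma$. If $v$ is its component in $T_z\bar\Gamma$, then $\delta(v,0)=(\xi_-,0)$. Similarly $\xi_+(\bar z)\in T_{\bar z}\Pi$, so the image also contains $(\xi_+,0)$. Thus $\delta$ is surjective.

**Vanishing.** The quotient $I_{W_0}/I_C$ is supported on a curve, so Lemma 5.2 gives $H^2(2F\otimes I_{W_0})=0$. The curve $\Gamma\cup\bar\Gamma$ is a cycle of two rational curves disjoint from $W_0$, and $2F$ has degree $2$ on each. So $H^1(\Gamma\cup\bar\Gamma,2F)=0$, and therefore
$$H^2(Z,2F\otimes I_{\mu(W)})=0 .$$
The sheaf $\mu_*(2F_Y\otimes I_W)$ has finite colength in $2F\otimes I_{\mu(W)}$, so its $H^2$ vanishes too. The first higher direct image is supported at $z$ and $\bar z$. The second equals $R^2\mu_*(2F_Y)=0$, because $\mu|_W$ is finite. The Leray spectral sequence gives the claim. ∎

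### 5.3 Sections on $Y$

**Lemma 5.4.** *We have $h^0(F_Y)=0$ and $h^0(2F_Y)=3$, and $F_Y$ is not big.*

*Proof.* No member of the pencil $|F|$ contains both $z$ and $\bar z$. So $h^0(F_Y)=0$.

The hypersurface $X$ is smooth off a curve, hence normal. By Lemma 5.1 and Hartogs' theorem, $H^0(Z,2F)$ is the space of bilinear forms in $(A,B)$.

A section vanishing to order two at $z$ and $\bar z$ vanishes on $\Gamma$ and $\bar\Gamma$, and hence on $\Pi$. So it has the form
$$\alpha A_0B_0+(\alpha_1A_1+\alpha_2A_2)B_0+A_0(\beta_1B_1+\beta_2B_2).$$
At both $z$ and $\bar z$, in the standard affine charts, the tangent space of $X$ is $\{dA_0+dB_0=0\}$. The conditions at these two points are therefore $\alpha_1=\beta_2$ and $\alpha_2=\beta_1$. Thus $H^0(2F_Y)$ has the basis
$$A_0B_0,\qquad A_1B_0+A_0B_2,\qquad A_2B_0+A_0B_1 .$$

Consider the corresponding map
$$(p,q)=\Big(\frac{A_1}{A_0}+\frac{B_2}{B_0},\ \frac{A_2}{A_0}+\frac{B_1}{B_0}\Big):\ X\cap\{A_0B_0\ne0\}\longrightarrow\mathbb C^2 .$$
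Its fibre over $(p,q)$ lies in the graph
$$B=(A_0,\ qA_0-A_2,\ pA_0-A_1).$$
This graph is a copy of $\mathbb P^2$, on which $\mathcal O(1,1)$ restricts to $\mathcal O(2)$. On it,
$$
\begin{aligned}
P_0&=A_0^2+qA_0A_1+pA_0A_2-2A_1A_2,\\
P_+&=pA_0^2+qA_0A_2-A_2^2,\\
P_-&=qA_0^2+pA_0A_1-A_1^2 .
\end{aligned}
$$
So $X$ cuts out a plane quartic $K$. Its equation restricts to $4(1-c^2)A_1^2A_2^2$ on the line $A_0=0$. Hence $K$ consists of the fibre together with $z$ and $\bar z$. The formulas also show that $K$ has multiplicity two at both points.

All fibres are curves, so the map $(p,q)$ is dominant. A general $K$ therefore avoids the curve $\Sigma$, and is a compact curve in $Z\setminus C$ with $2F\cdot K=8$. Its strict transform $K'$ satisfies
$$F_Y\cdot K'=4-2-2=0 .$$

A big line bundle has positive degree on every irreducible curve not contained in some fixed proper analytic subset. A general $K'$ has no component in such a subset. Hence $F_Y$ is not big. ∎

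### 5.4 Conclusion

By Lemmas 5.2 and 5.3, Proposition 2.1 applies. It gives a twistor space $Z'$ over $5\mathbb{CP}^2$ containing $W$. By part (b) and Lemmas 5.3 and 5.4,
$$h^0(F')=0,\qquad h^0(2F')\le3,\qquad h^2(2F'\otimes I_W)=0,$$
and $F'$ is not big. In particular $a(Z')\le2$.

By part (a), $2F'$ has degree $-2$ on each of the eight components of $W$. Therefore
$$h^0(2F')\ \ge\ h^0(2F'\otimes I_W)\ \ge\ \chi(2F'\otimes I_W)=\chi(2F')+8=-5+8=3 .$$
So $h^0(2F')=3$.

Suppose the image of the anticanonical map were a curve. This curve spans $\mathbb P^2$, and $H^1(\mathcal O_{Z'})=0$. So the moving part of $|2F'|$ is composed with a rational pencil, and
$$2F'\sim m\Phi+N,\qquad m\ge2,$$
with $\Phi$ nonzero effective and $N\ge0$. As $2F'$ has degree $4$, there are two cases.

* If $\deg\Phi=1$, then $\Phi+\sigma\Phi\in|F'|$.
* If $\deg\Phi=2$, then $m=2$ and $N=0$, so $\Phi\in|F'|$.

Both contradict $h^0(F')=0$. Hence the anticanonical map is dominant, and $a(Z')=2$. ∎
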